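# Bundles of odd fiber degree on elliptic surfaces: a direct calculation of the $SO(3)$-invariants

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $\pi\colon S\to\mathbb P^1$ be a simply connected, relatively minimal, projective elliptic surface with general fiber $f$. Write $m_1F_1$ and $m_2F_2$ for its multiple fibers, permitting $m_i=1$, so that $f=m_1m_2\kappa$ with $\kappa$ primitive. We assume that all fibers are irreducible and that the $F_i$ are smooth. Both conditions follow from the standing hypotheses of Friedman [5, Section 3]; his further condition on the $j$-invariant will not be needed.

Fix a line bundle $\delta$ of degree $2e+1$ on the generic fiber. For an integer $t\ge0$, let $\mathfrak M_t$ be the moduli space of rank two bundles $V$, stable for a suitable polarization, whose determinant is a fixed extension of $\delta$ and for which $4c_2(V)-c_1(V)^2-3\chi(\mathcal O_S)=2t$. Let $Y=J^{e+1}(S)$ be the elliptic surface of line bundles of degree $e+1$ on the fibers. We give short proofs of the two main theorems of [5].

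**Theorem 1.** *The space $\mathfrak M_t$ is nonempty, smooth, irreducible, and birational to $\operatorname{Sym}^tY$.*

**Theorem 2.** *Let $\gamma_t$ be the Donaldson polynomial defined by $\mathfrak M_t$, and set*
$$C_k=(m_1m_2)^{2k}(p_g(S)+1)-m_1^{2k}-m_2^{2k}.$$
*For every $\Sigma\in H_2(S)$:*

(i) $\gamma_0=1$;

(ii) $\gamma_1(\Sigma)=\Sigma^2+C_1(\kappa\cdot\Sigma)^2$;

(iii) $\gamma_2(\Sigma)=3(\Sigma^2)^2+6C_1(\Sigma^2)(\kappa\cdot\Sigma)^2+(3C_1^2-2C_2)(\kappa\cdot\Sigma)^4$.

For Theorem 1 we keep Friedman's plan. There is a bundle $V_0$ which is stable on every fiber, and a count of parameters shows that a general stable bundle is the kernel of a map $V_0\to\lambda_1\oplus\dots\oplus\lambda_t$ with $\lambda_j\in Y$. Yoshioka [12] extended this plan to higher rank, and Bridgeland [3] gave a proof by Fourier–Mukai transforms. Here one application of Serre duality treats all fibers alike, so bundles on singular fibers need be neither classified nor deformed.

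The main simplification is in Theorem 2. In [5] it is proved by constructing universal bundles, applying Grothendieck–Riemann–Roch, and identifying the four-dimensional moduli space with $\operatorname{Hilb}^2Y$ off a set of codimension two. The multiple fibers leave unknown constants. These are shown to be local by gluing arguments, and are then evaluated using diffeomorphisms between rational surfaces. For $p_g>0$ the whole Donaldson series is now known, by the rational blowdowns of Fintushel and Stern [4] or by Mochizuki's formula and instanton counting [7]. Those methods also reach $t\geq3$, which ours does not, but they rest on much deeper theories.

We shall not identify the moduli spaces, nor compare $S$ with another surface. When the $\lambda_j$ collide or approach a multiple fiber, the map $V_0\to\bigoplus\lambda_j$ acquires a cokernel, and the length of this cokernel determines the pullback of $\mu(\Sigma)$ to a blowup of $Y^t$. The length is the index of one lattice in another over a discrete valuation ring, and the stability of $V_0$ supplies bases for the lattices. Both polynomials then come from a single table of intersection numbers. In particular, $\gamma_1$ is read off from the divisor of sheaves which are not locally free in the four-dimensional space.

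Section 1 constructs $V_0$ and its quotients, and Section 2 proves Theorem 1. In Section 3 we state the formula for $\mu(\Sigma)$ and deduce Theorem 2. Sections 4 and 5 prove the formula. No result of [5] is assumed.

## Notation and preliminaries.

We work over $\mathbb C$, identify $H_2(S)$ with $H^2(S)$, and usually omit pullbacks from the notation. Put $\chi=p_g(S)+1$. If $m_i=1$, let $F_i$ be any smooth fiber, with $F_1\ne F_2$. The $m_i$ divide $2e+1$ and so are odd.

The letter $F$ denotes the reduction of a fiber. It is an integral curve with trivial dualizing sheaf. The degree of a sheaf on $F$ is its Euler characteristic, and stability on $F$ is tested on all subsheaves of rank one. Every vertical divisor is linearly equivalent to a multiple of $\kappa$. For this fact, the canonical bundle formula, and the local structure of a multiple fiber, see [6].

Call a torsion free sheaf $V$ of rank two *admissible* if its restriction to the generic fiber is stable with determinant $\delta$. Define
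$$2t(V)=4c_2(V)-c_1(V)^2-3\chi .$$
A *twist* will mean a twist by a vertical divisor; it does not change $t(V)$. If $t(V)=t(V')$ and the determinants differ by $k\kappa$, then $k$ is even, because $c_1(V)^2\equiv c_1(V')^2 \bmod 4$ and $c_1(V)\cdot\kappa$ is odd. So all admissible sheaves with given $t$ have, after a unique twist, the same determinant $\Delta$ and the same $c_2=c$.

An ample divisor $L$ is *suitable* if $(2D-\Delta)\cdot L$ and $(2D-\Delta)\cdot f$ have the same sign for every divisor $D$ with $D\cdot(\Delta-D)\le c$. Adding a large multiple of $f$ to an ample divisor makes it suitable [8, Section 5.3]. Let $\overline{\mathfrak M}_t$ be the projective moduli space of Gieseker semistable sheaves for such an $L$.

**Lemma 0.1.** *The points of $\overline{\mathfrak M}_t$ are the admissible sheaves with $t(V)=t$, up to twist. This space is smooth of pure dimension $2t$. In particular $t(V)\ge0$ for all admissible $V$.*

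*Proof.* A saturated rank one subsheaf with first Chern class $D$ satisfies $D\cdot(\Delta-D)\le c$, and $(2D-\Delta)\cdot f$ is odd. Hence $L$-stability, $L$-semistability and stability on the generic fiber are equivalent. On the generic fiber $V$ is simple and $K_S$ is trivial, so there is no nonzero trace free map $V\to V\otimes K_S$. The trace free part of $\operatorname{Ext}^2(V,V)$ therefore vanishes, which gives smoothness and the expected dimension [8, Section 4.5]. ∎

**Lemma 0.2.** *Let $V$ be an admissible bundle, $Q$ a quotient supported on finitely many fibers, and $V'$ the kernel. Then*
$$t(V')=t(V)+\chi(V,Q),\qquad \chi(V,Q)=2\chi(Q)-c_1(V)\cdot c_1(Q).$$
*If $Q$ is pure of dimension one, then $V'$ is locally free.*

*Proof.* Riemann–Roch gives the second formula, as well as $\chi(V,V)=\chi-2t(V)$, $\chi(Q,V)=\chi(V,Q)$ and $\chi(Q,Q)=0$. Now expand $\chi(V',V')$. The last statement holds because a pure $Q$ has projective dimension one. ∎

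If a flat family $\mathcal V$ on $S\times T$ induces $g\colon T\to\overline{\mathfrak M}_t$, the Donaldson class $\mu(\Sigma)$ pulls back to the slant product
$$g^*\mu(\Sigma)=\bigl(\tfrac14c_1(\mathcal V)^2-\operatorname{ch}_2(\mathcal V)\bigr)/\Sigma. \tag{0.3}$$
As in [5], $\gamma_t(\Sigma)$ is the value of $\mu(\Sigma)^{2t}$ on $\overline{\mathfrak M}_t$. Its agreement with the gauge-theoretic invariant is due to Li [10] and Morgan [11].

## 1. The bundle $V_0$ and its quotients.

We use Atiyah's theorem [2]: on a smooth curve of genus one over an algebraically closed field, there is exactly one stable rank two bundle with a given determinant of odd degree. The following argument is that of [5] and [12].

**Proposition 1.1.** *Up to twist there is exactly one admissible sheaf $V_0$ with $t(V_0)=0$. It is locally free, and $V_0|F$ is stable for every $F$.*

*Proof.* Take a line bundle $\Lambda$ of large degree on the generic fiber. Over the algebraic closure of $\mathbb C(\mathbb P^1)$, Atiyah's bundle is an extension of $\delta\otimes\Lambda$ by $\Lambda^{-1}$. Stability is an open condition on the extension class, so some stable extension is defined over the infinite field $\mathbb C(\mathbb P^1)$. Thus admissible sheaves exist.

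Choose one, $V$, with $t(V)$ minimal. By (0.2) it equals its double dual. It is stable on every $F$, since otherwise the kernel of the map to a destabilizing torsion free quotient of $V|F$ would have smaller $t$.

Two such bundles are isomorphic on the generic fiber. After a twist, the isomorphism extends to a map on $S$ which is nonzero on each $F$, and by stability this map is an isomorphism. So the moduli space for the minimal value of $t$ is a point, and (0.1) shows that this value is zero. ∎

This proves Theorem 2(i).

**Lemma 1.2.** *Let $V$ be a stable rank two bundle of degree $2e+1$ on an integral projective curve with trivial dualizing sheaf, and let $\lambda$ be torsion free of rank one and degree $e+1$. Then $H^1(V^\vee\otimes\lambda)=0$, and $\operatorname{Hom}(V,\lambda)$ is spanned by a surjection.*

*Proof.* The $H^1$ is dual to $\operatorname{Hom}(\lambda,V)=0$, and $\chi(V^\vee\otimes\lambda)=1$. A nonzero proper subsheaf of $\lambda$ has degree at most $e$, so it cannot be a quotient of $V$. ∎

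We next recall the local description of $Y$ and assemble these quotients into a sheaf on $S\times Y$ (compare [5, Section 7] and [3]). Let $X\subset S$ be the preimage of a small disk with coordinate $z$ and central fiber $mF$, where $m\geq1$. The normalized base change $z=s^m$ is an étale cyclic cover $\tilde X\to X$ of degree $m$, with integral fibers over the $s$-disk.

Let $\tilde Y$ be the relative moduli space of torsion free rank one sheaves of degree $e+1$ on these fibers, and call its base coordinate $u$. It is a fine moduli space, and a section identifies it with $\tilde X$ [1, Section 8]. The covering group acts on the central fiber $\tilde F$ by translations. Since $e+1$ is prime to $m$, it acts freely on $\operatorname{Pic}^{e+1}\tilde F$, and hence on $\tilde Y$. The quotient is the part of $Y$ over the disk.

Thus $Y$ has multiple fibers $m_iF_i'$ and the same singular fibers as $S$. The formulas of Noether and Kodaira give
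$$c_2(Y)=12\chi,\qquad K_Y+F_1'+F_2'=\chi f, \tag{1.3}$$
where $f$ also denotes the fiber class of $Y$.

The pullback of $V_0$ to $\tilde F$ is semistable of odd degree, hence stable. By (1.2) and base change, $V_0$ has a canonical quotient on $\tilde X\times\tilde Y$, which is a Poincaré sheaf supported on $\{s=u\}$. Its translates under the covering group of $\tilde X$ lie on the $m$ *sheets*
$$s=\zeta^ku,\qquad \zeta=e^{2\pi\sqrt{-1}/m}.$$
Their direct sum descends under $(\mathbb Z/m)^2$, together with the map from $V_0$. Because the quotients are canonical, the local constructions glue to a map $V_0\to\mathcal P$ on $S\times Y$. The sheaf $\mathcal P$ is flat over $Y$, and $c_1(\mathcal P)=f\otimes1+1\otimes f$. The map is surjective away from the multiple fibers.

**Lemma 1.4.** (i) *For $y\in F_i'$ the sheaf $\mathcal P_y$ is a bundle on $F_i$, and $y\mapsto\det\mathcal P_y$ is an isomorphism $F_i'\to\operatorname{Pic}^{e+1}F_i$.*

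(ii) *The class $\operatorname{ch}_2(\mathcal P)/\Sigma$ has degree $2(f\cdot\Sigma)$ on a fiber of $Y$.*

*Proof.* (i) Here $\mathcal P_y$ is the direct image of a line bundle on $\tilde F_i$, so its determinant is the norm of that line bundle, up to a fixed factor. The norm map has degree $m_i$ and is invariant under the covering group.

(ii) Over a general fiber $f'$ of $Y$, the sheaf $\mathcal P$ is a Poincaré line bundle $\mathcal L$ on $f\times f'$. If $\mathcal L$ has degree $d$ on the second factor, the number in question is $d(f\cdot\Sigma)$, and $c_1(\mathcal L)^2=2(e+1)d-2$. By construction the derived direct image of $V_0^\vee\otimes\mathcal L$ on $f'$ is $\mathcal O_{f'}$. Hence
$$0=\chi(V_0^\vee\otimes\mathcal L)=c_1(\mathcal L)^2-(2e+1)d=d-2.\qquad∎$$

## 2. Proof of Theorem 1.

Let $U_t\subset Y^t$ consist of the tuples $(\lambda_j)$ lying on distinct smooth fibers other than $F_1,F_2$. By (0.2), the kernel $V$ of $V_0\to\bigoplus\lambda_j$ lies in $\mathfrak M_t$. It is unstable exactly on these $t$ fibers, with destabilizing subbundles $\lambda_j$. So $\mathcal P$ defines an injective morphism $U_t/\mathfrak S_t\to\mathfrak M_t$. Both spaces are smooth of dimension $2t$, so it is an open immersion. We prove by induction on $t$ that its image is dense.

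Let $V\in\mathfrak M_t$ with $t>0$. By the proof of (1.1), some $V|F$ is unstable. There is then an exact sequence
$$0\to\lambda\to V|F\to\lambda'\to0$$
with $\lambda,\lambda'$ torsion free of rank one and $k=\deg\lambda-\deg\lambda'>0$. The kernel $V'$ of $V\to\lambda'$ lies in $\mathfrak M_{t-k}$, and we have exact sequences
$$0\to V(-F)\to V'\to\lambda\to0,\qquad 0\to\lambda'(-F)\to V'|F\to\lambda\to0.$$
Thus $V$ is determined by $V'$, the pair $(F,\lambda)$, and a line in $\operatorname{Hom}(V',\lambda)$. Serre duality on $F$ gives
$$\dim\operatorname{Hom}(V',\lambda)=k+\dim\operatorname{Hom}(\lambda,V'|F).$$
Since $\operatorname{Hom}(\lambda,\lambda'(-F))=0$, the last space injects into $\operatorname{End}\lambda=\mathbb C$.

If that space is nonzero, then $\lambda$ is the maximal destabilizing subsheaf of $V'|F$. For given $V'$ there are finitely many such pairs $(F,\lambda)$, so these $V$ depend on at most $2(t-k)+k<2t$ parameters.

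If it is zero, we allow two parameters for $(F,\lambda)$ and obtain at most
$$2(t-k)+2+(k-1)=2t+1-k$$
parameters. A general point of any component of $\mathfrak M_t$ must therefore have $k=1$, with $(V',\lambda)$ general in $\mathfrak M_{t-1}\times Y$. By induction it comes from $U_t$. ∎

If $V^{\vee\vee}/V$ has length $k$, then $t(V)=t(V^{\vee\vee})+2k$. Hence $\overline{\mathfrak M}_1=\mathfrak M_1$, while $\overline{\mathfrak M}_2-\mathfrak M_2$ consists of the subsheaves of colength one in $V_0(-f)$. These depend on three parameters, so $\overline{\mathfrak M}_2$ is irreducible as well.

## 3. The invariants in dimensions two and four.

Fix $\Sigma$ and put
$$x=f\cdot\Sigma,\qquad x_i=F_i\cdot\Sigma=x/m_i,\qquad \beta_k=x_1^k+x_2^k.$$
Parts (ii) and (iii) of Theorem 2 then read
$$\gamma_1=\Sigma^2+\chi x^2-\beta_2,\qquad \gamma_2=3\gamma_1^2-2(\chi x^4-\beta_4).$$

Let $Z_0$ be the blowup of $Y\times Y$ along the two surfaces $F_i'\times F_i'$, with exceptional divisors $W_i$. Let $Z$ be the blowup of $Z_0$ along the proper transform $\mathbb D\cong Y$ of the diagonal, with exceptional divisor $E$. Let $B\subset Z$ be the proper transform of $Y\times_{\mathbb P^1}Y$. Near $F_i'\times F_i'$ this fiber product has the equation $u_1^{m_i}=u_2^{m_i}$. So $B$ meets $W_i$, and we may set
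$$H=B+E=f\otimes1+1\otimes f-\sum m_iW_i,\qquad \omega=\tfrac12\sum x_iW_i .$$

**Theorem 3.1.** *There is a class $\alpha\in H^2(Y;\mathbb Q)$ with $\alpha\cdot f=2x$ and $\alpha^2=\gamma_1(\Sigma)$ for which the following holds. Put*
$$A=\alpha\otimes1+1\otimes\alpha,\qquad \nu=A+\tfrac x2H-\omega-xE.$$
*There are a smooth projective variety $T$, a birational morphism $T\to Z$, and a morphism $g\colon T\to\overline{\mathfrak M}_2$ of degree two, such that $\mu=g^*\mu(\Sigma)$ is given by*
$$\mu=\nu+x_1P_1+x_2P_2.$$
*Here the $P_i$ are divisors on $T$, and:*

(i) *$0\le P_i\le W_i$, with $P_i=W_i$ over a neighborhood of $B$.*

(ii) *On each component of $P_i$, the class $\mu$ is the pullback of $\rho_i\in H^2(F_i'\times F_i')$, where $\rho_i$ is $x_i$ times the class of a fiber of the addition map.*

(iii) *On the proper transform of $B$ we have $\mu=\sigma^*\Sigma$, where $\sigma\colon B\dashrightarrow S$ is dominant and its general fiber is a curve $\{\lambda_1\otimes\lambda_2=\text{constant}\}$.*

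*In* (ii) *and* (iii) *the equalities are meant on a suitable resolution of the divisor.*

The proof occupies Sections 4 and 5. To apply the theorem we need the following numbers.

**Lemma 3.2.** *On $Z$,*
$$\begin{gathered}
A^4=6\gamma_1^2,\qquad A^3H=12\gamma_1x,\qquad A^2H\omega=4x\beta_2,\qquad A^2\omega^2=-2\beta_4,\\
A^2E^2=-4\gamma_1,\qquad A\omega E^2=-2\beta_2,\qquad AE^3=4\chi x,\qquad E^4=12\chi,
\end{gathered}$$
*and all other monomials of degree four in $A,H,\omega,E$ vanish. Moreover*
$$\nu^3W_i=12x_i^3,\qquad \rho_i\nu^2W_i=4x_i^3 .$$

*Proof.* Since $A^3W_i=0$, the first two numbers can be computed on $Y\times Y$.

The variety $Z_0$ maps to the blowup of $\mathbb P^1\times\mathbb P^1$ at two points of the diagonal, and $A^2$ has degree $8x^2$ on a general fiber. The $m_iW_i$ are the pullbacks of the exceptional curves. The class $H$ is the pullback of the proper transform of the diagonal, which has square zero. This gives the remaining monomials without $E$.

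On $\mathbb D$ we have $A=2\alpha$, $H=0$ and $W_i=F_i'$. In coordinates $(u,w)$ on $Y$ near $F_i'$, the ideal of $\mathbb D$ is $(u_2/u_1-1,\,w_2-w_1)$. Its conormal bundle is therefore $\Omega^1_Y(\log(F_1'+F_2'))$, which has $c_1=\chi f$ and $c_2=12\chi$ by (1.3). For classes $a,b,c\in H^2(Z_0)$, the blowup formulas now give
$$Eabc=0,\qquad E^2ab=-(ab)_{\mathbb D},\qquad E^3a=\chi\,(fa)_{\mathbb D},\qquad E^4=12\chi.$$
This completes the table.

Finally, $W_i\subset Z_0$ is a $\mathbb P^1$-bundle over $F_i'\times F_i'$. Its hyperplane class $h=-W_i|W_i$ has square zero, because the normal bundle of $F_i'$ is torsion, and $h$ has degree zero on $\mathbb D\cap W_i$. We have
$$\nu|W_i=A+\tfrac12(m_i^2+1)x_ih-m_ix_iE.$$
On $F_i'\times F_i'$ we have $A^2=8x_i^2$ and $\rho_iA=4x_i^2$, and both $A$ and $\rho_i$ have degree $4x_i$ on the diagonal. As $E^3W_i=0$, it follows that
$$\nu^3W_i=12(m_i^2+1)x_i^3-12m_i^2x_i^3,\qquad \rho_i\nu^2W_i=4(m_i^2+1)x_i^3-4m_i^2x_i^3.\qquad∎$$

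*Proof of Theorem 2.* We evaluate $\mu^2A$ on the proper transform of $B$ in two ways. By (3.1)(iii) it equals $4x\,\Sigma^2$, since $A$ has degree $4x$ on a general fiber of $\sigma$. By (3.1)(i) it also equals
$$\begin{aligned}
\bigl(A+\tfrac x2H+\omega-xE\bigr)^2A\,(H-E)
&=A^3H+2A^2H\omega+2x(A^2+A\omega)E^2-x^2AE^3\\
&=4x\,(\gamma_1+\beta_2-\chi x^2).
\end{aligned}$$
This proves (ii) when $x\neq0$, and hence always, both sides being polynomials in $\Sigma$.

Next,
$$\begin{aligned}
\nu^4&=A^4+2xA^3H+6A^2(\omega^2-xH\omega)+6x^2(A^2-2A\omega)E^2-4x^3AE^3+x^4E^4\\
&=6\gamma_1^2-12\beta_4-4\chi x^4 .
\end{aligned}$$
Since $\rho_i^2=0$, (3.1)(ii) gives
$$\mu^4-\nu^4=\sum x_iP_i\,(\mu^3+\mu^2\nu+\mu\nu^2+\nu^3)=\sum x_iP_i\,(\rho_i\nu^2+\nu^3).$$
The classes $\rho_i$ and $\nu$ are pulled back from $W_i\subset Z$, and $P_i$ pushes forward to $W_i$ by (3.1)(i). So the last sum is $16\beta_4$. Therefore
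$$2\gamma_2=\mu^4=6\gamma_1^2-4(\chi x^4-\beta_4),$$
which is (iii). ∎

## 4. Proof of Theorem 3.1: a length calculation.

Let $t=1$ or $2$. An *arc* is a holomorphic map $(y_j)$ from a small disk to $Y^t$ which sends the punctured disk into $U_t$. Let $\varepsilon$ be the coordinate on the disk, and let $v$ be the valuation of $R=\mathbb C\{\varepsilon\}$. If $t=2$ we lift the arc to $Z$ and write $v(D)$ for the order of a divisor $D$ along it.

On the product of $S$ with the disk, put $\Pi=\bigoplus\mathcal P_{y_j}$ and let $Q\subset\Pi$ be the image of $V_0$. It is flat over the disk and equals $\Pi$ for $\varepsilon\ne0$. The kernel of $V_0\to Q/\varepsilon Q$ is a point of $\overline{\mathfrak M}_t$, which we call the *limit* of the arc.

In this section all the $y_j(0)$ lie over one point of $\mathbb P^1$, with fiber $mF$. We shall compute the length $\ell$ of $\Pi/Q$ at the generic point of $F\times\{0\}$.

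Lift the $y_j$ to $\tilde Y$, with base coordinates $u_j\in R$. Near a smooth point of the central fiber of $\tilde X$, choose coordinates $(s,w)$ and a frame $e_1,e_2$ of $V_0$. Lengths and inclusions at the generic point of $F$ can be read on a *slice* $w=\text{constant}$, for a general constant. On such a slice:

- $\Pi=R^{tm}$, with one coordinate $(j,k)$ for each sheet of each $\mathcal P_{y_j}$;
- $s$ acts on the coordinate $(j,k)$ by $\zeta^ku_j$;
- the $(j,k)$-coordinates of $e_1,e_2$ define a surjection $\varphi_{jk}\colon R^2\to R$;
- $Q=R[s]e_1+R[s]e_2$, and $\ell$ is its colength in $\Pi$.

**Lemma 4.1.** *Let $t=2$. For each $k$, the ideal $(u_1-u_2,\ \varphi_{1k}\wedge\varphi_{2k})\subset R$ is the pullback of the ideal of the diagonal of $\tilde Y\times\tilde Y$. If $F\ne F_1,F_2$, then $\ell=v(E)$.*

*Proof.* The first ideal lies in $(\varepsilon^c)$ if and only if the two quotients of $V_0$ on the $k$-th sheets agree modulo $\varepsilon^c$ at the generic point of the fiber. These quotients are flat with pure fibers, so they have no sections of finite support. Hence they agree generically if and only if they agree everywhere. As $\tilde Y$ is a fine moduli space, this means that $y_1\equiv y_2 \bmod\varepsilon^c$.

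If $m=1$, then $Q\subset R^2$ is generated by $e_1$, $e_2$ and $(0,u_1-u_2)$. So $\Pi/Q$ is the quotient of $R$ by the ideal above. ∎

**Lemma 4.2.** *Let $t=2$ and let $F$ be smooth. Suppose that $s^mQ\subset\varepsilon Q$ on a general slice. Then the limit is the kernel of a surjection $V_0(-f)\to\mathbb C_q$, where $q\in F$ satisfies*
$$\mathcal O_F(q)\cong\det\mathcal P_{y_1(0)}\otimes\det\mathcal P_{y_2(0)}\otimes L_F$$
*for a line bundle $L_F$ depending only on $F$.*

*Proof.* At the generic point of $F$ the limit $V$ contains $V_0(-mF)$, and both have colength $2m$ in $V_0$. Thus $V^{\vee\vee}=V_0(-mF)$, and $V$ has colength one in it because $t(V)=2$.

The kernel and cokernel of $\varepsilon$ on $\Pi/Q$ have the same class in the Grothendieck group of sheaves supported on $F$, which is $K(F)$. Therefore
$$[\Pi/\varepsilon\Pi]=[Q/\varepsilon Q]=[V_0|mF]+[\mathbb C_q].$$
Now take determinants. ∎

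From now on $F$ is one of the $F_i$. Write $W=W_i$, $m=2n+1$ and $a_j=v(u_j)$, and number the $y_j$ so that $a=a_1$ is the least of the $a_j$. For $t=2$ we then have $a=v(W)$.

The operator $\xi=s/u_1$ preserves $\Pi$. We insert between $Q$ and $\Pi$ the module
$$Q'=\sum_{i\ge0}\xi^iQ .$$
(This is the rescaling familiar from expanded degenerations, as in [9]; none of that theory is needed.) Call $\xi^ie_1$ and $\xi^ie_2$ the *monomials of degree $i$*. On a general slice, let $d_i$ be the dimension of their span in $Q'/\varepsilon Q'$ modulo the monomials of lower degree.

**Lemma 4.3.** *The sequence of nonzero $d_i$ is $(2,\dots,2,1)$ if $t=1$. It is $(2,\dots,2)$ or $(2,\dots,2,1,1)$ if $t=2$.*

*Proof.* The covering group multiplies $\xi$ by roots of unity. So the sheaves $Q+\xi Q+\dots+\xi^iQ$ descend from $\tilde X$ to $X$, and their images filter $G=Q'/\varepsilon Q'$. Since $s=u_1\xi$ kills $G$, the $i$-th graded piece $G_i$ is a quotient of $V_0(-iF)|F$. Its rank is $d_i$.

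By the stability of $V_0|F$, the integer
$$\chi(V_0,G_i)=2\chi(G_i)-d_i\deg(V_0|F)$$
is nonnegative, and it is positive if $d_i=1$. On the other hand $Q'$ is flat over the disk and equals $\Pi$ for $\varepsilon\neq0$, so that $\sum\chi(V_0,G_i)=\chi(V_0,G)=t$. Hence at most $t$ of the $d_i$ are equal to $1$.

Multiplication by $\xi$ shows that the $d_i$ are nonincreasing. Their sum is $tm$ and $m$ is odd, so the lemma follows. ∎

**Proposition 4.4.** (i) *If $t=1$, then $\ell=n^2a_1$.*

(ii) *If $t=2$, then*
$$\ell=n^2(a_1+a_2)+m\,v(E)+\tfrac12(m^2+1)a-p,\qquad 0\le p\le a.$$
*If $p>0$, the hypothesis of* (4.2) *holds. If the center of the arc in $Z$ is sufficiently near $B$, then $p=a$.*

*Proof.* We work on a general slice.

**Step I.** Let $t=1$. The eigenvalues $\zeta^k$ of $\xi$ are distinct and each $\varphi_{1k}$ is surjective, so $Q'=\Pi$. By (4.3) and Nakayama's lemma, $\Pi$ has a basis consisting of all monomials of degree less than $n$ and one of degree $n$.

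For $0\neq\eta\in R$, multiplying each basis monomial of degree $i$ by $\eta^i$ gives a basis of $R[\eta\xi]e_1+R[\eta\xi]e_2$. Indeed the span of these elements contains $\eta^n\Pi$, and so contains all the other generators. This submodule therefore has colength
$$\bigl(n(n-1)+n\bigr)v(\eta)=n^2v(\eta).$$
Taking $\eta=u_1$ proves (i).

**Step II.** Let $t=2$ and put $r=u_2/u_1$. We claim that
$$\operatorname{length}\Pi/Q'=n^2(a_2-a_1)+m\,v(E).$$
The eigenvalues of $\xi$ are the $\zeta^k$ on $\mathcal P_{y_1}$ and the $\zeta^kr$ on $\mathcal P_{y_2}$. By the Chinese remainder theorem, $Q'$ splits according to their values modulo $\varepsilon$.

If $r(0)^m\ne1$, then $v(E)=0$ and $Q'$ is the sum of its projections to the two $\mathcal P_{y_j}$. The claim follows from Step I, with $\eta=1$ for $y_1$ and $\eta=r$ for $y_2$.

Otherwise $a_1=a_2$, and we may choose the lifts so that $r(0)=1$. Then $Q'=\bigoplus_kQ'_k$, where $Q'_k\subset R^2$ involves the coordinates $(1,k)$ and $(2,k)$. As in the proof of (4.1),
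$$R^2/Q_k'\cong R/(r-1,\ \varphi_{1k}\wedge\varphi_{2k}).$$
By (4.1) this ideal is the pullback of the ideal of $\mathbb D\subset Z_0$. So each $Q_k'$ has colength $v(E)$, proving the claim.

**Step III.** Let $N\subset Q'$ be the span of the monomials of degree less than $m$, and let $b\le\infty$ be its colength. By (4.3), the monomials of degree at most $m-2$ are a basis of a direct summand $N'\subset Q'$ of corank two. The same lemma shows that the monomials of degree at most $m$ generate $Q'$, and that $Q'/N$ is cyclic. Since $s=u_1\xi$,
$$Q=\sum_{i\le m-2}u_1^i\,(R\xi^ie_1+R\xi^ie_2)+u_1^{m-1}(N+u_1Q').$$
Thus $Q\cap N'$ has colength $(m-1)(m-2)a$ in $N'$, and the image of $Q$ in $Q'/N'$ has colength $2(m-1)a+\min(a,b)$. Therefore
$$\operatorname{length}Q'/Q=m(m-1)a+\min(a,b).$$
Adding the result of Step II gives the formula for $\ell$, with $p=\max(a-b,0)$.

If $p>0$, then $b<a$ and $Q\supset u_1^{m-1}\varepsilon^bQ'$. Hence $s^mQ\subset u_1^mQ'\subset\varepsilon Q$.

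**Step IV.** It remains to show that $b=0$ for arcs centered near a point $o\in B\cap W$. Choose the lifts so that $r(o)=1$. Near $o$ the divisor of $r-1$ is $B+E$.

For an arc centered at $o$ itself, we then have $v(r-1)>v(E)$, and so
$$(\xi-\zeta^k)Q'_k\subset(r-1)R^2\subset\varepsilon Q'_k.$$
Thus $\xi^m=1$ on $Q'/\varepsilon Q'$, which gives $N=Q'$ and $b=0$.

Now consider the determinant in $\Pi$ of the $2m$ monomials spanning $N$. It is a holomorphic function of $w$ and of a point of $Z$ near $o$. Along $E$ its rows $(1,k)$ and $(2,k)$ are proportional for each $k$, so it is divisible by the $m$-th power of a local equation of $E$. Let $\tau$ be the quotient. By Step II, $b=v(\tau)$ for general $w$. The case just treated shows that $\tau(w,o)\ne0$ for some $w$. The same then holds at all points near $o$, and so $b=0$ there. ∎

## 5. Proof of Theorem 3.1: the global formula.

For $t=1,2$, the quotients $V_0\to\bigoplus\lambda_j$ define a rational map from $Y^t$ to a Quot scheme of $V_0$. Resolve it by a smooth projective $T$ birational to $Y^t$, dominating $Z$ if $t=2$. On $S\times T$ we obtain an exact sequence of $T$-flat sheaves
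$$0\to\mathcal V\to V_0\to\mathcal Q\to0 .$$
Each member of the family $\mathcal V$ is a subsheaf of $V_0$ which agrees with it on the generic fiber, and so is admissible. Hence $\mathcal V$ defines a morphism $g\colon T\to\overline{\mathfrak M}_t$, of degree $t!$ by Section 2.

Let $\mathcal P_j$ be the pullback of $\mathcal P$ from the $j$-th factor, and use the same subscript for pullbacks of classes on $Y$. By flatness, $\mathcal Q$ is the image of $V_0$ in $\bigoplus\mathcal P_j$. The cokernel $\mathcal C$ has support of codimension at least two; let $[\mathcal C]$ be its cycle in codimension two. Then
$$c_1(\mathcal V)=c_1(V_0)-\sum c_1(\mathcal P_j),\qquad \operatorname{ch}_2(\mathcal V)=\operatorname{ch}_2(V_0)-\sum\operatorname{ch}_2(\mathcal P_j)+[\mathcal C].$$
Setting $\theta=\operatorname{ch}_2(\mathcal P)/\Sigma+\frac12\bigl(x-c_1(V_0)\cdot\Sigma\bigr)f$, we obtain from (0.3)
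$$g^*\mu(\Sigma)=\sum_j\Bigl(\theta_j+\frac{(t-1)x}2f_j\Bigr)-[\mathcal C]/\Sigma. \tag{5.1}$$

A component of $[\mathcal C]$ lies over a prime divisor $D\subset T$, and its general fiber over $D$ is a curve $F$. Its slant product with $\Sigma$ is $(F\cdot\Sigma)D$. Its multiplicity is the length along $F$ of the cokernel for an arc transverse to $D$ at a general point. Put
$$\alpha=\theta-\sum_i\Bigl(\frac{m_i-1}2\Bigr)^2x_iF_i'.$$
Then $\alpha\cdot f=2x$ by (1.4)(ii).

For $t=1$ only the multiple fibers contribute to $[\mathcal C]$. By (4.4)(i) and (5.1), $g^*\mu(\Sigma)$ is the pullback of $\alpha$. Hence $\gamma_1(\Sigma)=\alpha^2$.

Now let $t=2$. Define $P_i=\sum p_DD$, where $D$ runs over the components of the preimage of $W_i$ and $p_D$ is the integer $p$ of (4.4)(ii). There are three kinds of prime divisors in $T$:

- If $y_1,y_2$ lie in different fibers at the general point, the lengths are those for $t=1$.
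- If they lie in the same fiber, other than $F_1',F_2'$, the length is given by (4.1).
- If both lie in $F_i'$, it is given by (4.4)(ii).

Since $m_ix_i=x$, the three cases combine in (5.1) to give
$$\mu=A+\frac x2(f\otimes1+1\otimes f)-xE-\sum_ix_i\Bigl(\frac{m_i^2+1}2W_i-P_i\Bigr).$$
Substituting $f\otimes1+1\otimes f=H+\sum m_iW_i$, we find $\mu=\nu+\sum x_iP_i$. Statement (i) follows from (4.4)(ii).

Finally, let $D$ be a component of $P_i$ or the proper transform of $B$. Lemma 4.2 applies at its general point. In the first case this is part of (4.4)(ii). In the second, $m=1$ and $\ell=0$ by (4.1), so $Q=\Pi$ on the slice and $sQ\subset\varepsilon Q$.

So on a resolution of $D$ there is a morphism $\sigma$ to $S$, and $g$ is induced by the kernel of a surjection from $V_0(-f)$ to a line bundle on the graph of $\sigma$. By (0.3), $\mu=\sigma^*\Sigma$ there. If $D$ is a component of $P_i$, then (4.2) and (1.4)(i) identify $\sigma$ with the composite of $D\to F_i'\times F_i'$ and the addition map to $F_i'\cong F_i$. This proves (ii). If $D$ is the proper transform of $B$, then (4.2) shows that $\sigma$ is dominant with general fiber $\{\lambda_1\otimes\lambda_2=\text{constant}\}$. This proves (iii), and completes the proof of Theorem 3.1. ∎

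## References.

[1] A. Altman and S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. **35** (1980), 50–112.

[2] M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. **7** (1957), 414–452.

[3] T. Bridgeland, *Fourier–Mukai transforms for elliptic surfaces*, J. Reine Angew. Math. **498** (1998), 115–133.

[4] R. Fintushel and R. Stern, *Rational blowdowns of smooth 4-manifolds*, J. Differential Geom. **46** (1997), 181–235.

[5] R. Friedman, *Vector bundles and $SO(3)$-invariants for elliptic surfaces III: The case of odd fiber degree*, arXiv:alg-geom/9308004; published as part of J. Amer. Math. Soc. **8** (1995), 29–139.

[6] R. Friedman and J. W. Morgan, *Smooth Four-Manifolds and Complex Surfaces*, Springer, 1994.

[7] L. Göttsche, H. Nakajima and K. Yoshioka, *Donaldson = Seiberg–Witten from Mochizuki's formula and instanton counting*, Publ. RIMS **47** (2011), 307–359.

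[8] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, second edition, Cambridge University Press, 2010.

[9] N. Kuhn, *Degenerations of sheaves on fibered surfaces*, arXiv:2305.19984.

[10] J. Li, *Algebraic geometric interpretation of Donaldson's polynomial invariants*, J. Differential Geom. **37** (1993), 417–466.

[11] J. W. Morgan, *Comparison of the Donaldson polynomial invariants with their algebro-geometric analogues*, Topology **32** (1993), 449–488.

[12] K. Yoshioka, *Some notes on the moduli of stable sheaves on elliptic surfaces*, Nagoya Math. J. **154** (1999), 73–102.
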